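# Special Moufang sets at infinity of arbitrary trees come from Jordan algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caprace and Grüninger classified the Moufang sets with abelian root groups at infinity of a locally finite tree. We remove local finiteness and replace "abelian" by the a priori weaker condition "special". The Moufang sets that occur are exactly those of complete discretely valued quadratic Jordan division algebras. We also prove that a proper Moufang set with abelian root groups comes from a Jordan algebra whenever its little projective group acts non-elementarily on some Gromov hyperbolic space, or whenever it is infinite and compact. There is no restriction on characteristic or dimension.

## 1. Introduction

A *Moufang set* is a set $X$ of at least three points, with groups $U_x\le \operatorname{Sym}(X)$ for $x\in X$, such that each *root group* $U_x$ fixes $x$, acts regularly on $X\setminus\{x\}$, and permutes the root groups by conjugation. The root groups generate the *little projective group* $G$. The Moufang set is *proper* if $G$ is not sharply 2-transitive.

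Every quadratic Jordan division algebra $J$ defines a Moufang set $\mathbb M(J)$ on $J\cup\{\infty\}$, whose group is generated by the translations and $x\mapsto -x^{-1}$ [DW]. Segev [S] proved that proper Moufang sets with abelian root groups are *special* (see §2). Two main conjectures of the subject are:

1. Every proper Moufang set with abelian root groups is some $\mathbb M(J)$.
2. Every special Moufang set has abelian root groups.

### Previous results

To my knowledge, the best results on Conjecture 1 in the directions considered here are the following.

- **Locally finite trees.** A Moufang set on the ends of a thick locally finite tree, whose root groups are closed abelian groups of tree automorphisms, comes from a rank one algebraic group over a local field. This is due to Caprace–De Medts [CDM] in characteristic $0$, where all closed torsion-free root groups are covered, and to Caprace–Grüninger [CG] in characteristic $p$.
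- **Twin trees.** Without local finiteness, Grüninger treated Moufang sets induced by a commutative $\mathrm{SL}_2$-twin tree; see [CG, §2.3]. This assumes a Moufang twinning whose local Moufang sets are projective lines over fields.
- **Finite dimension.** Grüninger [G2] proved Conjecture 1 when the root group is finite-dimensional over a field of endomorphisms that commutes with the Hua group and contains infinitely many elements of the centroid. Further hypotheses are needed in characteristic $2$.

### New results

A *discrete valuation* of $J$ is a surjection $v\colon J\to\mathbb Z\cup\{\infty\}$ with $v^{-1}(\infty)=\{0\}$ and
$$v(x-y)\ge\min(v(x),v(y)),\qquad v(Q_xy)=2v(x)+v(y).$$
Put $J_n=\{x:v(x)\ge n\}$. The tree $T(J,v)$ has the cosets $x+J_n$ as vertices, with $x+J_n$ adjacent to $x+J_{n+1}$. If $J$ is complete, its set of ends is $J\cup\{\infty\}$.

**Theorem A.** *Let $T$ be a tree in which every vertex has valency at least $3$, finite or infinite. Let $(\partial T,(U_\xi))$ be a Moufang set with all $U_\xi\le\operatorname{Aut}(T)$. The following are equivalent.*

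1. *The root groups are abelian.*
2. *The Moufang set is special.*
3. *There are a quadratic Jordan division algebra $J$, complete for a discrete valuation $v$, and an isomorphism $T\to T(J,v)$ carrying the Moufang set to $\mathbb M(J)$.*

*Conversely, every such pair $(J,v)$ occurs.*

The locally finite members of this family are those of [CG]. The family also contains $A(\!(t)\!)$ for every Jordan division algebra $A$, including Albert algebras and infinite-dimensional algebras.

The next two theorems need no tree. In the first, no relation between $X$ and the space is assumed.

**Theorem B.** *Let $\mathbb M$ be a proper Moufang set with abelian root groups. Suppose that $G$ acts isometrically on a geodesic Gromov hyperbolic space $Y$, not necessarily proper, with unbounded orbits and with no finite orbit in $\partial Y$. Then $\mathbb M\cong\mathbb M(J)$ for a quadratic Jordan division algebra $J$.*

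**Theorem C.** *Let $\mathbb M$ be a proper Moufang set with abelian root groups on an infinite compact Hausdorff space $X$. Suppose that $G$ acts by homeomorphisms, and that $U_\infty$ is a topological group when identified with $X\setminus\{\infty\}$. Then $\mathbb M\cong\mathbb M(J)$ for a quadratic Jordan division algebra $J$.*

All three follow from Theorem D below. We do not settle Conjectures 1 and 2 in general, nor do we classify non-special Moufang sets on trees.

The method is to differentiate Hua's identity. This shows that the Hua maps are quadratic modulo operators that vanish to second order at $0$. We then show that this ambiguity does not matter. The derivative formula (Lemma 3) is modelled on a congruence in [CG, §3.3] and on a computation with derivations in [G1, Theorem 4.1].

## 2. Notation and quoted results

Maps act on the left. Write $X=V\cup\{\infty\}$, where $V$ is a group written additively but not assumed abelian, and $U_\infty$ consists of the maps $\alpha_a(x)=x+a$. Put $V^\#=V\setminus\{0\}$. For $a\in V^\#$, let $\mu_a$ be the unique element of $U_0\alpha_aU_0$ that swaps $0$ and $\infty$.

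We use the following standard facts; see [DS1, §§4, 6.1, 7.1], or the summary in [CG, §2.1]. The Moufang set is determined by $V$ and any one map $\tau=\mu_e$. The *Hua group* $H=G_{0,\infty}$ is generated by the products $\mu_a\mu_b$ and acts on $V$ by automorphisms. For $a,b\in V^\#$ and $h\in H$,
$$\mu_{-a}=\mu_a^{-1},\qquad \mu_{h(a)}=h\mu_ah^{-1},\qquad \mu_{\mu_b(a)}=\mu_b\mu_{-a}\mu_b^{-1},\tag{1}$$
$$\mu_{\tau(\tau^{-1}a-\tau^{-1}b)}=\mu_a\mu_{b-a}\mu_{-b}\qquad(a\ne b).\tag{2}$$

The Moufang set is *special* if $\mu_a(-x)=-\mu_a(x)$ for all $a,x\in V^\#$. In that case $\mu_a(a)=-a$, and $\mu_a=\mu_b$ implies $b=\pm a$ [DS2, 4.9]. Moreover, if $a,b,a+b\neq0$, then
$$\tau(\tau^{-1}a+\tau^{-1}b)=\mu_{-b}(a+b)+b=a+\mu_a(a+b).\tag{3}$$
The first equality is [DS1, 6.1.1]. The second follows by applying the first to $(-b,-a)$ and negating. Applying (3) to $(a+b,-b)$ gives
$$b+\mu_{a+b}(a)+b=-a+\mu_b(a).\tag{4}$$
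Taking $a=b=c$ gives
$$\mu_{2c}(-c)=4c\qquad(2c\ne0).\tag{5}$$
Note also that $\mu_a(x)=\mu_a\mu_x(-x)$ lies in the $H$-orbit of $-x$.

We quote four further results.

- **(R1)** A proper Moufang set with $V$ abelian is special [S]. In a special Moufang set with $V$ abelian, $\mu_a=\mu_{-a}$ [DST, 6.3], and $V$ is a vector space over a prime field [DS2, 4.6(5)].
- **(R2)** In a special Moufang set, either $V$ is an elementary abelian $2$-group, or $V$ has no nontrivial proper $H$-invariant subgroup [SW].
- **(R3)** Let $V$ be a vector space, $e\in V^\#$, and $Q\colon V\to\operatorname{End}(V)$ a quadratic map with $Q_a$ invertible for all $a\neq0$. Put $D(x,y)z=(Q_{x+z}-Q_x-Q_z)y$. If
$$Q_e=1,\qquad D(x,y)Q_x=Q_xD(y,x),\qquad Q_{Q_xy}=Q_xQ_yQ_x,$$
then $(V,Q,e)$ is a quadratic Jordan division algebra. That is, the identities automatically persist under scalar extension [G1, Main Theorem].
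- **(R4)** In $\mathbb M(J)$ we have $\mu_1(x)=-x^{-1}=-Q_x^{-1}x$ and $\mu_a\mu_1=Q_a$ [DW, 4.1, 4.2].

**Definition.** Let $\Gamma$ be a totally ordered abelian group, written multiplicatively, with a least element $0$ adjoined. A *gauge* is a map $|\cdot|\colon V\to\Gamma\cup\{0\}$, vanishing exactly at $0$, such that for some $C\ge1$ in $\Gamma$:

- **(G1)** $|x-y|\le C\max(|x|,|y|)$ for all $x,y\in V$;
- **(G2)** $C^{-1}|a|^2\le |x|\,|\mu_a(x)|\le C|a|^2$ for all $a,x\in V^\#$;
- **(G3)** for every $\varepsilon\in\Gamma$ there is $x\in V^\#$ with $|x|<\varepsilon$.

The gauge is *exact* if $\Gamma=\mathbb R_{>0}$ and $C=1$.

**Theorem D.** *Let $\mathbb M$ be a special Moufang set with a gauge.*

*(a) If $V$ is abelian, then $\mathbb M\cong\mathbb M(J)$ for a quadratic Jordan division algebra $J$.*

*(b) If the gauge is exact, then $V$ is abelian.*

## 3. Algebraic preparations

In §§3–4, the Moufang set is special and $V$ is abelian. Fix $e\in V^\#$ and put
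$$Q_a=\mu_a\mu_e,\qquad Q_0=0,\qquad Q_{a,b}=Q_{a+b}-Q_a-Q_b,\qquad a^{-1}=-\mu_e(a).$$
Let $R$ be the subring of $\operatorname{End}(V)$ generated by $H$. The $Q_a$ with $a\ne0$ generate $H$. By (1) and (R1),
$$Q_e=1,\quad Q_{-a}=Q_a,\quad Q_{a^{-1}}=Q_a^{-1},\quad Q_aa^{-1}=a,\quad Q_{Q_ab}=Q_aQ_bQ_a.\tag{6}$$
For $a,b,a+b\neq0$, identities (3) and (2) become
$$(a^{-1}+b^{-1})^{-1}=a-Q_a(a+b)^{-1}=b-Q_b(a+b)^{-1},\tag{7}$$
$$Q_{a^{-1}+b^{-1}}=Q_a^{-1}Q_{a+b}Q_b^{-1}=Q_b^{-1}Q_{a+b}Q_a^{-1}.\tag{8}$$
Here $Q_a(a+b)^{-1}$ means $Q_a$ applied to $(a+b)^{-1}$. Identity (8) also holds if $a+b=0$. It shows that, for $x,y\ne0$,
$$L(x,y):=Q_xQ_{x^{-1},y}=Q_{x,y^{-1}}Q_y.\tag{9}$$
Put $L(x,y)=0$ if $x=0$ or $y=0$. The second equality of (7), applied to $(a+b,-b)$, gives
$$Q_{a,b}\,a^{-1}=2b\qquad(a\neq0);\tag{10}$$
the cases $b=0$ and $b=-a$ are immediate.

We shall twice use the following form of (7) and (8). If $a$, $y$ and $c=y^{-1}-a$ are nonzero, and $s=a^{-1}+c^{-1}$, then $s\neq0$ and
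$$s^{-1}=a-Q_ay,\qquad Q_s^{-1}=Q_aQ_yQ_c=Q_cQ_yQ_a.\tag{11}$$

**Lemma 1.** *Let $I$ be a two-sided ideal of $R$ modulo which $Q_{x,y}$ is biadditive in $(x,y)$. Then, for all $x,a\in V$ and $y\in V^\#$,*
$$Q_{x,Q_ay}\equiv Q_{x,a}L(y,a)-L(x,y)Q_a\pmod I.\tag{12}$$

*Proof.* By (9), $L$ is biadditive modulo $I$. Put $c=y^{-1}-a$. We claim that
$$Q_{x,\,a-Q_ay}\equiv Q_{x,a}Q_yQ_c+Q_{x,c}Q_yQ_a.$$
Both sides vanish if $a=0$ or $c=0$. Otherwise put $s=a^{-1}+c^{-1}$. The congruence $L(x,s)\equiv L(x,a^{-1})+L(x,c^{-1})$ reads
$$Q_{x,s^{-1}}Q_s\equiv Q_{x,a}Q_a^{-1}+Q_{x,c}Q_c^{-1}.$$
Multiplying on the right by $Q_s^{-1}$ and using (11) proves the claim.

Now substitute $Q_c\equiv Q_y^{-1}-Q_{y^{-1},a}+Q_a$ and $Q_{x,c}\equiv Q_{x,y^{-1}}-Q_{x,a}$. The two terms $\pm Q_{x,a}Q_yQ_a$ cancel, and (12) remains. ∎

The next criterion is due to De Medts–Segev in characteristic $\ne2,3$ [DS2, 5.12] and to Grüninger in general (see [G2, §1]). Lemma 1 gives a short proof.

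**Lemma 2.** *If $Q_{x,y}$ is biadditive, then $J=(V,Q,e)$ is a quadratic Jordan division algebra and $\mathbb M=\mathbb M(J)$.*

*Proof.* We have $Q_{a,a}=-Q_{a,-a}=2Q_a$, so $Q_{na}=n^2Q_a$ for all integers $n$. Hence $Q$ is quadratic over the prime field.

Let $a,y\neq0$. By (9) and (10), $L(y,a)a^{-1}=2y$ and $L(a,y)a=2Q_ay$. Polarizing the latter gives $L(a,y)x+L(x,y)a=2Q_{x,a}y$. Evaluate (12), with $I=0$, at $a^{-1}$. Using (6) and (9), we get
$$Q_{x,Q_ay}\,a^{-1}=2Q_{x,a}y-L(x,y)a=L(a,y)x=Q_{a,Q_ay}Q_a^{-1}x=L(Q_ay,a^{-1})x.$$
The pair $(Q_ay,a^{-1})$ ranges over all of $V^\#\times V^\#$. So $L$ is the map $D$ of (R3). By (9),
$$L(x,y)Q_x=Q_xQ_{x^{-1},y}Q_x=Q_xL(y,x).$$
Thus (R3) applies. Finally $\mu_e(x)=-Q_x^{-1}x$, so $\mathbb M=\mathbb M(J)$. ∎

## 4. Proof of Theorem D(a)

Write $\asymp$ for equality up to a factor bounded above and below in terms of $C$ and $|e|$ only. By (G1), (G2) and (8),
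$$|-x|\asymp|x|,\quad |x^{-1}|\asymp|x|^{-1},\quad |Q_ax|\asymp|a|^2|x|,\quad |a^{-1}+b^{-1}|\asymp\frac{|a+b|}{|a||b|}.\tag{13}$$
Also, $|a|>C|b|$ implies $|a+b|\ge C^{-1}|a|$.

We write $f(b)=O(|b|^k)$ if there are $K,\varepsilon\in\Gamma$ with $|f(b)|\le K|b|^k$ whenever $0<|b|<\varepsilon$. Each $\varphi\in R$ satisfies $|\varphi x|\le K_\varphi|x|$ for some $K_\varphi$. Therefore
$$I=\{\varphi\in R:\ \varphi b=O(|b|^2)\}$$
is a two-sided ideal of $R$.

Applying (7) first to $(a^{-1},b^{-1})$ and then to $(a,b)$ gives, for $a,a+b\ne0$,
$$(a+b)^{-1}=a^{-1}-Q_a^{-1}b+Q_a^{-1}Q_b(a+b)^{-1}.\tag{14}$$
In particular, for fixed $a\neq0$,
$$(a+b)^{-1}=a^{-1}-Q_a^{-1}b+O(|b|^2).\tag{15}$$

**Lemma 3.** *For fixed $a\in V^\#$ and $y\in V$,*
$$(Q_{a+b}-Q_a)y=L(a,y)b+O(|b|^2).\tag{16}$$
*Consequently $Q_{x,y}$ is biadditive modulo $I$.*

*Proof.* We may assume $y\ne0$. Put $c=y^{-1}-a$, and suppose first that $c\neq0$. Let $s=a^{-1}+c^{-1}$. By (11) and (15),
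$$\begin{aligned}
a+b-Q_{a+b}y&=\big((a+b)^{-1}+(c-b)^{-1}\big)^{-1}\\
&=\big(s-Q_a^{-1}b+Q_c^{-1}b+O(|b|^2)\big)^{-1}\\
&=a-Q_ay+Q_cQ_yb-Q_aQ_yb+O(|b|^2).
\end{aligned}$$
Hence
$$(Q_{a+b}-Q_a)y=(Q_{y^{-1}}+Q_a-Q_{a-y^{-1}})Q_yb+O(|b|^2)=-L(a,-y)b+O(|b|^2).$$
This also holds if $c=0$: the left side is then $2b+Q_by$ by (10), and $-L(a,-y)=2$. Replacing $y$ by $-y$ gives (16).

The left side of (16) is additive in $y$. So $L(a,y)=Q_aQ_{a^{-1},y}$ is additive in $y$ modulo $I$. Since $Q_a$ is a unit of $R$ and $Q_{x,y}$ is symmetric, the last assertion follows. ∎

A nonzero additive map can vanish to second order, as the Frobenius map does. So Lemma 3 does not yet give biadditivity. Elements of $H$, however, are determined by their first-order behaviour.

**Lemma 4.** *If $h\in H$ and $h-1\in I$, then $h=1$.*

*Proof.* Put $b^y=(b^{-1}+y)^{-1}$. Identity (14), applied to $(b^{-1},y)$, gives $b^y=b-Q_by+Q_bQ_y(b^y)$. Hence, uniformly for $|y|$ bounded,
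$$b^y=b-Q_by+O(|b|^3).\tag{17}$$
Let $h'=\mu_eh\mu_e\in H$, so that $(hx)^{-1}=h'(x^{-1})$. Put $\eta=(hb)^{-1}-b^{-1}$. Since $hb-b=O(|b|^2)$, (13) shows that $|\eta|$ is bounded for small $b$.

Fix $y\in V$. We have $hb=b^{\eta}$ and $h(b^y)=b^{\eta+h'y}$. By (17),
$$b-b^y=Q_by+O(|b|^3),\qquad h(b-b^y)=Q_bh'y+O(|b|^3).$$
On the other hand $b-b^y=O(|b|^2)$, so $(h-1)(b-b^y)=O(|b|^4)$. Therefore $Q_b(h'y-y)=O(|b|^3)$. By (13) and (G3), $h'y=y$. Thus $h'=1$ and $h=1$. ∎

Define
$$W=\{w\in V:\ Q_{w,x}\in I\text{ for all }x\in V\}.$$
This is a subgroup by Lemma 3. It is $H$-invariant, because $Q_{Q_aw,Q_ax}=Q_aQ_{w,x}Q_a$.

**Lemma 5.** *If $W\ne0$, then $I=0$.*

*Proof.* Changing $e$ multiplies all $Q_a$ on the right by one element of $H$, so it changes neither $I$ nor $W$. We may therefore assume $e\in W$. Then $2=-Q_{e,-e}\in I$, and $Q_xe\in W$ for all $x$. Congruences below are modulo $I$.

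Fix a nonzero $r\in W$ and put
$$w(x)=Q_{r,x}e=Q_{r+x}e-Q_re-Q_xe\in W.$$
Modulo $I$, the map $Q$ is additive on $W$, and $Q_{r+x}\equiv Q_r+Q_x$. As $Q_{Q_ze}=Q_z^2$ and $2\equiv0$, we obtain
$$Q_{w(x)}\equiv Q_{r+x}^2-Q_r^2-Q_x^2\equiv Q_rQ_x-Q_xQ_r.\tag{18}$$
Also $L(r,e)=Q_{r,e}\in I$, so (16) gives
$$w(x)=O(|x|^2).\tag{19}$$

Fix $a\in V^\#$. Apply (18) to $x=Q_sa$, for which $Q_x=Q_sQ_aQ_s$. The Leibniz rule for commutators gives
$$Q_sQ_{w(a)}Q_s=Q_{w(Q_sa)}-Q_{w(s)}Q_aQ_s-Q_sQ_aQ_{w(s)}+\varphi_s,\qquad\varphi_s\in I.$$
For each small $s\neq0$, choose $b\ne0$ so small that $|\varphi_sb|\le|s|^6|b|$, and evaluate at $b$. By (13) and (19),
$$|s|^4\,|w(a)|^2\,|b|\le K|s|^6|b|,$$
with $K$ independent of $s$ and $b$. Hence $w(a)=0$ by (G3).

By (18), $Q_r$ and $Q_a$ commute modulo $I$. By Lemma 4, applied to their group commutator, they commute. Thus $Q_r$ is central in $R$ for every $r\in W$.

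Now let $\varphi\in I$ and $x\in V$. For $r\in W$ we have
$$Q_r\varphi x=\varphi Q_rx=O(|r|^4),\qquad\text{whereas}\qquad |Q_r\varphi x|\asymp|r|^2|\varphi x|.$$
The group $W$ contains the arbitrarily small nonzero elements $Q_se$. Hence $\varphi x=0$. ∎

**End of the proof.** By Lemma 2, it suffices to show that
$$\Delta(a,b,c)=Q_{a+b+c}-Q_{a+b}-Q_{a+c}-Q_{b+c}+Q_a+Q_b+Q_c$$
vanishes, since this equals $Q_{a+b,c}-Q_{a,c}-Q_{b,c}$.

By Lemma 3, $\Delta(a,b,c)\in I$. So if $W\neq0$, Lemma 5 finishes the proof.

Suppose $W=0$. Modulo $I$, the right side of (12) has biadditive polarization as a function of $a$, so its third difference vanishes. Taking the third difference of the left side gives
$$Q_{x,\,\Delta(a,b,c)y}\in I\qquad\text{for all }x,y.$$
Thus $\Delta(a,b,c)y\in W=0$ for all $y$. ∎

## 5. Proof of Theorem D(b)

Suppose that the gauge is exact and that $V$ is not abelian. Then (R2) says that $V$ has no nontrivial proper $H$-invariant subgroup. The balls $V_r=\{x:|x|\le r\}$ are subgroups. The element $\mu_a\mu_b$ multiplies the gauge by $|a|^2/|b|^2$. So $H$ acts by similarities, and some element of $H$ has ratio $\lambda>1$. Write $y^x=-x+y+x$.

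We rewrite (4) as
$$2b=\big(-\mu_{a+b}(a)\big)^{-b}-a+\mu_b(a).\tag{20}$$

For $\Lambda>1$, call $a\in V^\#$ *$\Lambda$-tame* if $|a^x|\le2|a|$ whenever $|x|\le\Lambda|a|$. This property is preserved by $H$ and by negation, hence by every $\mu_b$.

**Step 1: $\Lambda$-tame elements exist for every $\Lambda$.**

For $q\neq0$ put $\beta_q=\alpha_q\mu_{-q}\alpha_q$. This map fixes $0$, and by (3),
$$\beta_q(x)=x+\mu_x(x+q)\qquad(x\ne0,-q).$$
Fix $p\ne0$. Choose $c\notin\{0,-2p\}$ with $\Lambda^2|c|\le|p|$, and put $r=(|c||p|)^{1/2}$. If $|q|=|p|$ and $0\neq x\in V_r$, then $|\mu_x(x+q)|=|x|^2/|p|\le|c|$. Hence the map
$$g=\beta_{-(p+c)}\,\alpha_c\,\beta_p$$
satisfies $g(x)\in x+V_{|c|}$ for all $x\in V_r$.

Multiplying out gives $g=\alpha_{-(p+c)}\,h\,\alpha_p$, where $h=\mu_{p+c}\mu_{-p}\in H$. Thus $g(x)=h(x)+g(0)$, and so
$$u(x):=-x+h(x)\in V_{|c|}\qquad(x\in V_r).$$
Since $h$ is an automorphism, $u(y+x)=u(y)^x+u(x)$. Therefore $u(y)^x\in V_{|c|}$ for all $x,y\in V_r$.

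We have $h\ne1$, because $p+c\ne\pm p$. If $h$ fixed $V_r$ pointwise, it would commute with $\mu_a\mu_b$ for all nonzero $a,b\in V_r$. Some of these similarities have ratio $>1$, so $h$ would fix all of $V$. Hence $u(y)\ne0$ for some $y\in V_r$.

Among the $V_r$-conjugates of $u(y)$, choose an element $a$ whose gauge exceeds half the supremum of their gauges. Since $\Lambda|a|\le\Lambda|c|\le r$, this element is $\Lambda$-tame.

**Step 2: all conjugacy classes of $V$ are bounded.**

Choose $b$ with $2b\neq0$, and let $x\in V$. Take $\Lambda\ge\lambda\max(|x|,|b|)/|b|$. After rescaling by $H$, there is a $\Lambda$-tame $a$ with $|b|<|a|\le\lambda|b|$.

The elements $-\mu_{a+b}(a)$, $-a$ and $\mu_b(a)$ are $\Lambda$-tame, with gauges between $|b|/\lambda$ and $\lambda|b|$. Conjugating (20) by $x$ gives $|(2b)^x|\le2\lambda|b|$. This bound does not depend on $x$.

The elements with bounded conjugacy class thus form a nontrivial $H$-invariant subgroup, which must be $V$.

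**Step 3: conjugation by large elements.**

Put $\|y\|=\sup_x|y^x|$. The sets $N_r=\{y:\|y\|\le r\}$ are normal subgroups of $V$. The ratio $\theta(y)=\|y\|/|y|$ is invariant under $H$ and negation, hence under all $\mu$-maps.

Fix $r>\delta>0$. For $c\neq0$ put $\kappa_c(y)=y^c$ and $\sigma_c=\mu_c^2$. The element $\sigma_c\in H$ fixes $c$ and preserves the gauge, so it acts on $N_r/N_\delta$.

*Claim. If $|c|>r$ and $\theta(c)r^2/|c|\le\delta$, then $\sigma_c=\kappa_c^2$ on $N_r/N_\delta$.*

Let $0\ne b\in N_r$. Two applications of (3) give
$$\mu_c(b-c)=b+\varepsilon+c=c+b_1,\qquad \mu_c(c+b_1)=-c+\varepsilon'+b_1,$$
where
$$\varepsilon=\mu_b(b-c),\qquad b_1=\kappa_c(b+\varepsilon),\qquad \varepsilon'=\mu_{-b_1}(c+b_1).$$
Here $b_1\ne0$, because $|\varepsilon|<|b|$. Since $\theta(b-c)\le\theta(c)$, we have $\|\varepsilon\|\le\theta(c)|b|^2/|c|\le\delta$. So $b_1\in N_r$, and in the same way $\|\varepsilon'\|\le\delta$. As $\sigma_c(b-c)=\sigma_c(b)-c$, we conclude that
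$$\sigma_c(b)=\kappa_c(\varepsilon'+b_1)\equiv\kappa_c^2(b)\pmod{N_\delta}.$$
This proves the claim.

**Step 4: the contradiction.**

We need two identities.

- If $2c\neq0$, then $\sigma_{4c}=\sigma_c$. Indeed, $4c\ne0$ and $\mu_{4c}=\mu_{2c}\mu_c\mu_{2c}^{-1}$ by (5) and (1), while $\sigma_c$ commutes with $\mu_{2c}$ because it fixes $2c$.
- If $c$ has order $3$, then $\sigma_c^2=1$. Indeed, (2) with $\tau=\mu_c$, $a=-c$ and $b=c$ gives $\mu_c=\mu_c^{-3}$.

Choose $c_0$ with $2c_0\ne0$. If $6c_0\neq0$, put $a_0=6c_0$. Otherwise replace $c_0$ by $2c_0$, which has order $3$, and put $a_0=c_0$.

Let $Z$ be the centralizer of $N_r/N_\delta$ in $V$. It is a normal subgroup containing $N_\delta$. Since $\theta$ is constant on $H$-orbits, the claim applies to both $c$ and $4c$ for all sufficiently large $c\in Hc_0$. On $N_r/N_\delta$ we get $\kappa_c^8=\kappa_c^2$ in the first case, and $\kappa_c=\kappa_c^4=1$ in the second. In both cases, $Z$ contains all sufficiently large elements of $\pm Ha_0$.

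Let $b\ne0$, and take $a\in Ha_0$ large. Then $a\in Z$. The element $\mu_{a+b}(a)$ lies in $-Ha_0$ and has gauge $|a|$, so it lies in $Z$. Also $\|\mu_b(a)\|=\theta(a_0)|b|^2/|a|\le\delta$. By (20), $2b\in Z$.

As $r$ and $\delta$ were arbitrary, $2b$ is central for every $b$. So the centre of $V$ is a nontrivial $H$-invariant subgroup, and therefore equals $V$. This is a contradiction. ∎

## 6. Proof of Theorem A

Fix two ends $0,\infty$. Number the vertices of the line joining them as $(\ell_n)_{n\in\mathbb Z}$, with $\ell_n\to0$ as $n\to+\infty$. For $x\in V^\#$, let $\ell_{v(x)}$ be the centre of the tripod with ends $0,\infty,x$, and put $v(0)=\infty$. Since all valencies are at least $3$, the map $v$ is onto $\mathbb Z\cup\{\infty\}$.

The following geometric observations are as in [CDM, §3] and [CG, §3.1]. A root group contains no hyperbolic automorphism, since that would fix a second end. Hence every element of $U_\xi$ fixes a ray towards $\xi$ pointwise. In particular $\alpha_x$ fixes $\ell_n$ exactly when $n\le v(x)$. So $\{x:v(x)\ge n\}$ is a subgroup for every $n$.

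Write $\mu_a=\beta'\alpha_a\beta''$ with $\beta',\beta''\in U_0$. Then $\beta''(\infty)=-a$ and $\beta'(a)=\infty$, so all three factors fix $\ell_{v(a)}$. Thus $\mu_a$ reflects the line in $\ell_{v(a)}$, and
$$v(\mu_a(x))=2v(a)-v(x).\tag{21}$$
Consequently $|x|=2^{-v(x)}$ is an exact gauge. Also $H\neq1$, so the Moufang set is proper.

Now 1 ⇒ 2 is (R1), and 3 ⇒ 1 is clear.

Assume 2, and choose $e$ with $v(e)=0$. By Theorem D and its proof, $J=(V,Q,e)$ is a quadratic Jordan division algebra with $\mathbb M=\mathbb M(J)$. By (21), $v$ is a discrete valuation of $J$.

Every vertex of $T$ lies on a line ending at $\infty$, so it has the form $\alpha_x(\ell_n)$. The integer $n$ is determined by the vertex, because $U_\infty$ preserves the horospheres at $\infty$. Hence $\alpha_x(\ell_n)\mapsto x+J_n$ is an isomorphism $T\to T(J,v)$, compatible with the identification $\partial T=J\cup\{\infty\}$. A nested sequence of cosets $x_n+J_n$ defines an end other than $\infty$, and this end lies in all the cosets. So $J$ is complete, and 3 holds.

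Conversely, let $J$ be complete for a discrete valuation $v$. All valencies of $T(J,v)$ are at least $3$, since $J_n\neq J_{n+1}$. Translations act on this tree. Let $\tau(x)=-x^{-1}$. By (R4), (6) and (8),
$$v(\tau x)=-v(x),\qquad v(\tau x-\tau y)=v(x-y)-v(x)-v(y).$$
So $\tau$ maps a coset $x+J_n$ with $n>v(x)$ onto $\tau x+J_{n-2v(x)}$. Extend this to all vertices by $J_n\mapsto J_{-n}$. The resulting involution sends each edge $\{x+J_n,\,x+J_{n+1}\}$ to an edge. This is clear if $v(x)\neq n$, and if $v(x)=n$ the image is $\{J_{-n},\,\tau x+J_{1-n}\}$. It induces $\tau$ on the ends. Hence all root groups of $\mathbb M(J)$ act by tree automorphisms. ∎

## 7. Proof of Theorem B

By (R1) and Theorem D(a), it suffices to construct a gauge.

We use Gromov's classification of actions on hyperbolic spaces [CCMT, §3]: a group with unbounded orbits has a limit point in $\partial Y$, and if it also has no loxodromic element, then it fixes exactly one point of $\partial Y$. In particular $G$ contains a loxodromic element. Fix $o\in Y$.

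**Step 1: $X$ embeds equivariantly in $\partial Y$.**

By (5),
$$\text{each }\alpha\in U_\infty\text{ satisfies }\alpha^2=1\text{ or is }H\text{-conjugate to }\alpha^4.\tag{22}$$
So $U_\infty$ has no loxodromic element.

Suppose that $U_\infty$, and hence $U_0$, has bounded orbits. Since $G=U_\infty H\cup U_\infty H\mu_eU_\infty$, the orbit $Ho$ is unbounded. Let $\xi$ be a limit point of it. As $H$ normalizes $U_0$ and $U_\infty$, these two groups move the points of $Ho$ a bounded distance. So $G=\langle U_0,U_\infty\rangle$ fixes $\xi$, a contradiction.

Thus each $U_x$ fixes a unique point $\xi_x\in\partial Y$. The map $x\mapsto\xi_x$ is equivariant and non-constant. By 2-transitivity it is injective. We identify $X$ with its image.

**Step 2: the gauge.**

Put $\rho(x,y)=\exp(-(x|y)_o)$ on $\partial Y$, where $(x|y)_o$ is the Gromov product. In this step, the constants in $\asymp$ and $\lesssim$ depend only on the hyperbolicity constant. We use two standard estimates (see [BS]). The first is the four-point inequality
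$$\rho(x,y)\rho(z,w)\lesssim\max\big(\rho(x,z)\rho(y,w),\ \rho(x,w)\rho(y,z)\big).\tag{23}$$
The second is that for each isometry $g$ there is a function $f_g\colon\partial Y\to\mathbb R_{>0}$ with
$$\rho(gx,gy)\asymp f_g(x)f_g(y)\rho(x,y).\tag{24}$$
Estimate (24) is the change of base point from $o$ to $g^{-1}o$. One takes for $f_g(x)$ a limit of $\exp\frac12\big(d(x_n,o)-d(x_n,g^{-1}o)\big)$ along some sequence $x_n\to x$.

For $x,y\in V$ define
$$E(x,y)=\frac{\rho(x,y)}{\rho(x,\infty)\rho(y,\infty)},\qquad |x|=E(x,0).$$

*(G1).* For $g\in G_\infty$, (24) gives $E(gx,gy)\asymp\lambda(g)E(x,y)$, where $\lambda(g)=f_g(\infty)^{-2}$. So $\log\lambda$ is a quasimorphism on $G_\infty$. Its homogenization is conjugation invariant, and therefore vanishes on $U_\infty$ by (22). Hence $\lambda\asymp1$ on $U_\infty$, and $|x-y|\asymp E(x,y)$. In particular $|-y|\asymp|y|$. Taking $z=0$ and $w=\infty$ in (23) gives $E(x,y)\lesssim\max(|x|,|y|)$.

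*(G2).* Since $\mu=\mu_a$ swaps $0$ and $\infty$, (24) gives
$$|x|\,|\mu(x)|\asymp\frac{f_\mu(\infty)}{f_\mu(0)\,\rho(0,\infty)^2}\qquad(x\in V^\#).$$
The right side does not depend on $x$. Taking $x=a$, for which $\mu(x)=-a$, shows that it is $\asymp|a|^2$.

*(G3).* As $G$ fixes no boundary point, it contains a loxodromic $g$ whose attracting point is not $\infty$. Choose distinct $x,y\in X$ different from its repelling point. Then $g^nx$ and $g^ny$ both converge to the attracting point. For large $n$ they lie in $V$, and
$$0<|g^nx-g^ny|\asymp E(g^nx,g^ny)\longrightarrow0.\qquad∎$$

## 8. Proof of Theorem C

Again it suffices to construct a gauge. We use Haar measure, as in the classical treatment of locally compact division rings [WZ].

The space $X$ is infinite, compact and homogeneous, so it has no isolated points. Thus $V$ is a non-discrete locally compact group with one-point compactification $X$. Inversion extends to a homeomorphism of $X$ swapping $0$ and $\infty$. Addition extends continuously to $X^2\setminus\{(\infty,\infty)\}$. With these conventions, (11) gives
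$$Q_ay=a-\big(a^{-1}+(y^{-1}-a)^{-1}\big)^{-1}\qquad(a\in V,\ y\in V^\#),$$
including the cases $a=0$ and $a=y^{-1}$. So $(a,y)\mapsto Q_ay$ is continuous on $V\times V^\#$. By additivity in $y$, it is continuous on $V\times V$.

Let $m$ be a Haar measure and $K$ a compact neighbourhood of $0$. Put
$$|a|=\big(m(Q_aK)/m(K)\big)^{1/2}.$$
Then $|0|=0$, and for $a\ne0$ the number $|a|^2$ is the modulus of the automorphism $Q_a$. Since $Q_{\mu_a(x)}=Q_aQ_x^{-1}Q_a$, we have $|\mu_a(x)|=|a|^2/|x|$. This is (G2).

Joint continuity and outer regularity of $m$ show that $|\cdot|$ is upper semicontinuous. Hence $|x|\to0$ as $x\to0$, which gives (G3). Applying $\mu_e$, we see that $|x|\to\infty$ as $x\to\infty$.

Choose $t\in H$ that multiplies $|\cdot|$ by some $\lambda>1$. The set $\{x:|x|\le\lambda\}$ has compact closure $B$ in $V$. By upper semicontinuity, $|\cdot|$ is bounded on $B-B$, say by $C\ge1$. Given $x,y$ not both zero, apply a power of $t$ to arrange that $1\le\max(|x|,|y|)\le\lambda$. Then $|x-y|\le C\max(|x|,|y|)$, and this inequality is unaffected by the rescaling. This is (G1). ∎
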